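\documentclass[11pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{cite}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}

\newcommand{\w}{{\omega}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vf}{\vec{f}}
\newcommand{\vg}{\vec{g}}
\newcommand{\vh}{\vec{h}}
\newcommand{\valpha}{\vec{\alpha}}
\newcommand{\vbeta}{\vec{\beta}}
\newcommand{\bzero}{{\vec{0}}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\mL}{\mathscr{L}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\tail}{{\mathrm{tail}}}
\newcommand{\In}{{\mathrm{In}}}

\begin{document}

\title{Local-Encoding-Preserving Secure Network Coding: A Short Proof by One Row Operation}
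\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guang, Yeung and Fu proved that the rate and the security level of a secure linear network code can be varied while every intermediate node keeps its local encoding kernel, at no cost in their bound on the field size. They gave separate constructions for a fixed security level, a fixed rate and a fixed dimension. In this paper, we obtain their main results, with the same field sizes, from one row operation. We track the linear combinations of edge symbols that cancel the key but not the message. At security level $r$, a set of $r+1$ edges carries at most one such combination up to a scalar, and one additional key symbol can be made to destroy them all. Taking the new key row from outside the code gives the fixed-rate theorem, and taking it from the message gives the fixed-dimension theorem. In the second case the result is a single triangular matrix that serves every admissible pair of rate and security level. The proof is also an algorithm, whose running time is linear in the number of primary edge subsets.
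\end{abstract}

\section{Introduction}

A source that multicasts over a wiretap network may need a different information rate $\w$ and security level $r$ in each session, and one would like the intermediate nodes to be unaffected. Guang, Yeung and Fu~\cite{part1,part2} call a family of secure linear network codes (SLNCs) {\em local-encoding-preserving} when its members differ only in the encoding at the source. Let $T$ be the set of sinks, $C_{\min}$ the smallest minimum cut capacity from the source to a sink, $\mA_r$ the collection of primary edge subsets of size $r$, and $q$ the field size. The main results of~\cite{part2} are the following.\footnote{A combined version of the two parts appeared as~\cite{journal}. All numbering and comparisons here refer to the arXiv text~\cite{part2}.}
\begin{enumerate}
\item {\em Fixed rate}~\cite[Theorem~9]{part2}. An SLNC with $\w+r<C_{\min}$ can be raised from level $r$ to level $r+1$ by extending its source matrix, provided that $q$ exceeds the size of a certain subcollection $\widetilde{\mA}''_{r+1}$ of $\mA_{r+1}$.
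\item {\em Fixed dimension}~\cite[Theorem~11]{part2}. For $n\le C_{\min}$, one source matrix serves all pairs with $\w+r=n$, provided that $q>\max\{|T|,\,|\mA_r|,\,1\le r\le n-1\}$.
\item {\em All pairs}~\cite[Section~V]{part2}. One local-encoding-preserving family covers all pairs with $\w+r\le C_{\min}$, provided that $q>\max\{|T|,\,|\mA_r|,\,1\le r\le C_{\min}-1\}$.
\end{enumerate}
We prove all three, as Corollary~\ref{cor-rate}, Theorem~\ref{thm-dim} and Theorem~\ref{thm-all}, respectively.

The proofs in~\cite{part2}, which are the only ones known to us, express security as a condition on intersections of subspaces of $\Fq^{\w+r}$. For the first result this space grows, and the intersections are followed through a case analysis. The second result has its own induction, and each of the two has its own algorithm. Both rely on the security theorem of Cai and Yeung~\cite{Cai-Yeung} and on the theory of primary minimum cuts~\cite{GY}.

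We work instead with the coefficients that the wiretapper applies to the edge symbols. These lie in $\Fq^E$, where $E$ is the edge set, whatever the dimension of the code. A new key symbol imposes one more linear equation on them, and it does not matter where the new key row comes from. The first two results thereby become two uses of one short statement, Theorem~\ref{thm-key}. The third follows by setting the unused inputs to zero, so that no construction for lowering the rate~\cite{part1} is needed. The terms quadratic in the number of wiretap sets also disappear from the running times. The only result that we quote is the existence of an ordinary multicast code.

Several ingredients are not new. Securing a given code by a matrix at the source is due to Cai and Yeung~\cite{Cai-Yeung}, and Lemma~\ref{lem-leak} is a form of the standard linear criterion for secrecy~\cite{Feldman,Cai-Yeung-07,Rouayheb}. Kurosawa {\em et al.}~\cite{Kurosawa} compute such a matrix deterministically for a prescribed security level. Our key-by-key row operations are in the same spirit, and we do not claim that idea. Silva and Kschischang~\cite{Silva} make the source encoding independent of the network code, but need an extension field. Primary subsets come from Guang and Yeung~\cite{GY}, and Lemma~\ref{lem-primary} is in substance~\cite[Lemma~3]{part2}. We prove it by an extremal choice, akin to the domination order of~\cite{GY}, without constructing primary minimum cuts. Part~1 of Theorem~\ref{thm-key} is the counterpart of~\cite[Lemma~6]{part2}, and is a variant of the fact that a minimal codeword is determined up to a scalar by its support~\cite{AB}. The hyperplanes that we avoid are those of~\cite{part2}, and avoiding hyperplanes one coordinate at a time is folklore.

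Section~\ref{sec-pre} fixes the model. Section~\ref{sec-rate} proves the theorem on adding a key and applies it to a fixed rate. Sections~\ref{sec-dim} and~\ref{sec-all} treat a fixed dimension and the set of all pairs, and Section~\ref{sec-con} concludes.

\section{Preliminaries}\label{sec-pre}

The network $G=(V,E)$ is a finite directed acyclic multigraph with unit edge capacities, a source $s$ without incoming edges, and a nonempty set $T\subseteq V\setminus\{s\}$ of sinks. We write $\In(v)$ for the set of edges entering $v$, and $C_{\min}$ for the least number of edges whose removal disconnects some sink from $s$.

For $D\subseteq E$, let $\overline{D}$ be the set of edges $e$ such that every path that starts at $s$ and ends with $e$ contains an edge of $D$. Thus $D\subseteq\overline D$. If $A\subseteq\overline D$, then $D$ is a {\em cut} between $s$ and $A$, or {\em separates} $A$ from $s$, and in that case $\overline A\subseteq\overline D$. A set $A$ is {\em primary} if it is a minimum cut between $s$ and itself and separates every such minimum cut from $s$. The primary sets of size $r$ form the collection $\mA_r$.

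An $n$-dimensional linear network code $\mC_n$ over $\Fq$ is described by its $n\times|E|$ {\em kernel matrix} $F$, whose columns are the global encoding kernels $\vf_e$. On input $\mathbf{x}\in\Fq^n$, edge $e$ transmits $\mathbf{x}\vf_e$. The columns of the edges leaving $s$ are chosen freely by the source, and the others satisfy
\begin{align}\label{eq-local}
\vf_e=\sum_{d\in\In(\tail(e))}k_{d,e}\,\vf_d,
\end{align}
where the coefficients $k_{d,e}$ make up the local encoding kernels of the intermediate nodes. The code is {\em decodable} if the columns indexed by $\In(t)$ have rank $n$ for each $t\in T$.

For any matrix $U$ with $n$ columns, $UF$ also satisfies~\eqref{eq-local}. Hence it is the kernel matrix of a code $U\cdot\mC_n$ with the same local encoding kernels at the intermediate nodes. If $\mC_n$ is decodable and $U$ has independent rows, then $U\cdot\mC_n$ is decodable. Every code below arises in this way, so all our families are local-encoding-preserving. The code to start from is supplied by the following result.

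\begin{prop}[Jaggi {\em et al.}~\cite{Jaggi}]\label{prop-multicast}
If $q>|T|$, a decodable $C_{\min}$-dimensional linear network code over $\Fq$ exists and can be found in polynomial time.
\end{prop}

For secure transmission, the input consists of a message $M\in\Fq^\w$ followed by a key $K\in\Fq^r$, which are independent and uniform. Let $Y_A$ denote the symbols on the edges in $A$. A code of dimension $\w+r$ is an {\em SLNC of rate $\w$ and security level $r$} if every sink can recover $M$ and $I(M;Y_A)=0$ whenever $|A|\le r$.

We write $X_A$ for the submatrix of $X$ formed by the columns in $A$, and identify $\Fq^A$ with the vectors in $\Fq^E$ that vanish outside $A$. The {\em weight} of a vector is the number of its nonzero entries.

\section{Secure Network Coding with a Fixed Rate and a Growing Security Level}\label{sec-rate}

In this section, we raise the security level of a code by one while leaving its message rows and its existing key rows unchanged.

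\subsection{Approach and Main Step}

Split a kernel matrix $F$ into its message rows $P$ and its key rows $R$, so that the edges transmit $MP+KR$.

\begin{defn}
A leak of $(P,R)$ is a column vector $\vbeta\in\Fq^E$ with $R\vbeta=\bzero$ and $P\vbeta\ne\bzero$. An edge set $A$ carries the leak if $\vbeta\in\Fq^A$. The pair $(P,R)$ is $r$-secure if it has no leak of weight at most $r$.
\end{defn}

The first lemma shows that being $r$-secure is exactly the secrecy requirement of an SLNC. The second shows that it can be tested on $\mA_r$.

\begin{lemma}\label{lem-leak}
$I(M;Y_A)=0$ if and only if $A$ carries no leak.
\end{lemma}
\begin{IEEEproof}
Given $M=\mathbf m$, the vector $Y_A$ is uniform on the translate of the row space of $R_A$ by $\mathbf mP_A$. This distribution is the same for all $\mathbf m$ if and only if the rows of $P_A$ lie in the row space of $R_A$, that is, $\ker R_A\subseteq\ker P_A$.
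\end{IEEEproof}

\begin{lemma}\label{lem-primary}
Let $1\le r\le C_{\min}$. If a set of at most $r$ edges carries a leak, then so does a set in $\mA_r$.
\end{lemma}
\begin{IEEEproof}
If $e\in\overline D\setminus D$, then $\tail(e)\ne s$ and $\In(\tail(e))\subseteq\overline D$. By~\eqref{eq-local} and induction along the network, the columns of $F_D$ therefore span those of $F_{\overline D}$. Whether $\vbeta$ is a leak depends only on $F\vbeta$, so $D$ carries a leak whenever a subset of $\overline D$ does.

Among the sets of at most $r$ edges that carry a leak, choose $B$ with $|\overline B|$ largest. Let $D$ be any cut between $s$ and $B$ with $|D|\le r$, for instance $B$ itself. Then $D$ carries a leak and $\overline B\subseteq\overline D$, so $\overline D=\overline B$. If $|D|<r$, then some path from $s$ to a sink avoids $D$. Its last edge $e$ is not in $\overline D$, and $D\cup\{e\}$ contradicts the choice of $B$. Hence $|D|=r$. It follows that $|B|=r$, that $B$ is a minimum cut between $s$ and $B$, and that every such minimum cut $D$ lies in $\overline B$. Thus $B\in\mA_r$.
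\end{IEEEproof}

We can now add a key. Nothing is assumed about the security of the new row $\vg$.

\begin{thm}\label{thm-key}
Let a kernel matrix consist of $\w$ rows $P$, followed by $r<C_{\min}$ rows $R$ and one row $\vg$. Suppose that $(P,R)$ is $r$-secure, and let $\mL$ be the collection of sets in $\mA_{r+1}$ that carry a leak of $(P,R)$. For a row vector $\vc\in\Fq^\w$, let $R'$ be $R$ with the row $\vg-\vc P$ appended. Then:
\begin{enumerate}
\item for each $A\in\mL$, the space $\ker R_A$ is spanned by a single leak $\vbeta_A$;
\item $(P,R')$ is $(r+1)$-secure if and only if
\begin{align}\label{eq-avoid}
\vc P\vbeta_A\ne\vg\,\vbeta_A,\qquad\forall~A\in\mL;
\end{align}
\item if $q>|\mL|$, some $\vc$ satisfies~\eqref{eq-avoid}.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
1) Suppose that $\dim\ker R_A\ge2$. Each vector in the reduced echelon basis of $\ker R_A$ vanishes at the pivot of another one, and so has weight at most $r$. It is therefore not a leak, which means that $P$ annihilates it. Then $\ker R_A\subseteq\ker P_A$, contrary to $A\in\mL$.

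2) By definition, the leaks of $(P,R')$ are the leaks $\vbeta$ of $(P,R)$ with $\vc P\vbeta=\vg\,\vbeta$. By 1), condition~\eqref{eq-avoid} thus says that no set in $\mA_{r+1}$ carries a leak of $(P,R')$. Now apply Lemma~\ref{lem-primary}.

3) Choose $c_1,c_2,\ldots,c_\w$ in this order. If the last nonzero entry of $P\vbeta_A$ is the $j$th, then the condition for $A$ involves only $c_1,\ldots,c_j$, and it excludes one value of $c_j$ once $c_1,\ldots,c_{j-1}$ are fixed. At each step, at most $|\mL|<q$ values are excluded.
\end{IEEEproof}

It remains to restate this in the notation of~\cite{part2}. There a code with kernel matrix $F$ is secured by an invertible matrix $Q=[\,\vb_1\ \cdots\ \vb_n\,]$, so that $P$ and $R$ are the first $\w$ and the remaining rows of $Q^{-1}F$. Multiplying by $Q^{-1}$ shows that
\begin{align}\label{eq-dict}
F\vbeta=\sum_{i=1}^{\w}\alpha_i\vb_i\ne\bzero
\quad\Longleftrightarrow\quad
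\vbeta\text{ is a leak and }P\vbeta=(\alpha_1,\ldots,\alpha_\w)^\top.
\end{align}
In particular, $A$ carries no leak if and only if
\begin{align}\label{eq-inter}
\big\langle\vb_1,\ldots,\vb_\w\big\rangle\cap\big\langle\vf_e:~e\in A\big\rangle=\{\bzero\}.
\end{align}

\begin{cor}[{\cite[Theorem~9]{part2}}]\label{cor-rate}
Let $n=\w+r<C_{\min}$. Let $\mC_{n+1}$ be a code whose kernel matrix $F'$ consists of the kernel matrix $F=[\vf_e]$ of a code $\mC_n$ and a last row $\vg$. Suppose that $Q^{-1}\cdot\mC_n$ is an SLNC of rate $\w$ and security level $r$. Let $\widetilde{\mA}''_{r+1}$ consist of the sets $A\in\mA_{r+1}$ for which $F_A$ has independent columns, and for each of them put
\begin{align*}
\Gamma_A=\Big\{\vc\in\Fq^\w:~\sum_{i=1}^\w\alpha_ic_i=\vg\,\vbeta\ \text{ for some }\valpha\in\Fq^\w,\ \vbeta\in\Fq^A\text{ with }F\vbeta=\sum_{i=1}^\w\alpha_i\vb_i\ne\bzero\Big\}.
\end{align*}
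If $q>|\widetilde{\mA}''_{r+1}|$, then some $\vc$ lies in none of the sets $\Gamma_A$. For every such $\vc$, the matrix
\begin{align*}
Q'=\begin{bmatrix}Q&\bzero\\ (\vc\ \ 0\ \cdots\ 0)&1\end{bmatrix}
\end{align*}
is invertible, and~\eqref{eq-inter} holds for the columns of $Q'$ and $F'$ and all $A\in\mA_{r+1}$. If $\mC_{n+1}$ is decodable, then $(Q')^{-1}\cdot\mC_{n+1}$ is an SLNC of rate $\w$ and security level $r+1$.
\end{cor}
\begin{IEEEproof}
The pair $(P,R)$ obtained from $Q^{-1}F$ is $r$-secure by Lemma~\ref{lem-leak}. We have $\det Q'=\det Q$, and the rows of $(Q')^{-1}F'$ are $P$, $R$ and $\vg-\vc P$. If $F_A$ has independent columns, any nonzero vector in the kernel of the $r\times(r+1)$ matrix $R_A$ is a leak. Conversely, if $A\in\mL$, then $P$ is injective on the line $\ker R_A$, so $F_A$ has independent columns. Hence $\widetilde{\mA}''_{r+1}=\mL$, and~\eqref{eq-dict} gives $\Gamma_A=\{\vc:~\vc P\vbeta_A=\vg\,\vbeta_A\}$. The assertions are now parts 2) and 3) of Theorem~\ref{thm-key}, read through~\eqref{eq-inter} and Lemma~\ref{lem-leak}.
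\end{IEEEproof}

\subsection{An Algorithm for Adding a Key}

Algorithm~\ref{algo} is a transcription of the proof of Theorem~\ref{thm-key}.

\begin{algorithm}[!t]
\KwIn{$P$, $R$, $\vg$ and $\mA_{r+1}$ as in Theorem~\ref{thm-key}, with $q>|\mL|$.}
\KwOut{A vector $\vc$ satisfying~\eqref{eq-avoid}.}
\For{each $A\in\mA_{r+1}$}{
find a nonzero $\vbeta\in\ker R_A$, and set $\valpha_A=P\vbeta$ and $\lambda_A=\vg\,\vbeta$\;
if $\valpha_A\ne\bzero$, put $A$ in list $j$, where $\alpha_{A,j}$ is the last nonzero entry of $\valpha_A$\;
}
\For{$j=1$ \KwTo $\w$}{
choose $c_j$ different from $\big(\lambda_A-\sum_{i<j}c_i\alpha_{A,i}\big)/\alpha_{A,j}$ for all $A$ in list $j$\;
}
\caption{Adding one key symbol.}
\label{algo}
\end{algorithm}

\noindent\textbf{Verification:}
The vector $\vbeta$ exists because $R_A$ has more columns than rows. By part 1) of the theorem, $\valpha_A\ne\bzero$ exactly when $A\in\mL$. The second loop is part 3).

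\noindent\textbf{Field Size:}
Take the code of Proposition~\ref{prop-multicast}. Its first $\w$ rows form an SLNC of level $0$, and its remaining rows can be used one after another as $\vg$. This gives SLNCs of rate $\w$ and all levels up to $C_{\min}-\w$ whenever
\begin{align*}
q>\max\big\{|T|,~|\widetilde{\mA}''_r|,~1\le r\le C_{\min}-\w\big\},
\end{align*}
which is the bound in~\cite{part2}. For each new level the source stores only $\vc$.

\noindent\textbf{Complexity:}
As in~\cite{part2}, field operations have unit cost and $\mA_{r+1}$ is given. With $n=\w+r$, each set $A$ costs $\mO(n^3)$ in the first loop, including the computation of $P_A$ and $R_A$ from $Q$ and $F_A$. It costs at most $\mO(\w)$ in the second. To find a field element outside a list of $\ell<q$ values, it suffices to mark those values among the first $\ell+1$ elements of $\Fq$. The total is $\mO(n^3|\mA_{r+1}|)$, compared with $\mO(n^3|\mA_{r+1}|+\w|\widetilde{\mA}''_{r+1}|^2)$ in~\cite{part2}.

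\section{Secure Network Coding with a Fixed Dimension}\label{sec-dim}

In this section, we apply Theorem~\ref{thm-key} with a message row in the role of $\vg$.

\begin{thm}\label{thm-dim}
Let $F$ be the kernel matrix of a code $\mC_n$ with $1\le n\le C_{\min}$, and let $q>|\mA_r|$ for $1\le r\le n-1$. There is a unit lower triangular $n\times n$ matrix $U$ such that, whenever $\w+r\le n$, the first $\w$ rows and the last $r$ rows of $UF$ form an $r$-secure pair.
\end{thm}
\begin{IEEEproof}
Let $\vg_1,\ldots,\vg_n$ be the rows of $F$, and let $P_r$ consist of $\vg_1,\ldots,\vg_{n-r}$. We construct rows $\vh_n,\vh_{n-1},\ldots,\vh_2$ in turn so that $(P_r,R_r)$ is $r$-secure for $0\le r\le n-1$, where $R_r$ consists of $\vh_{n-r+1},\ldots,\vh_n$. For $r=0$ there is nothing to prove. Suppose that $(P_r,R_r)$ is $r$-secure and $r\le n-2$. Deleting a message row creates no leak, so $(P_{r+1},R_r)$ is $r$-secure. Theorem~\ref{thm-key} with $\vg=\vg_{n-r}$ gives the next row $\vh_{n-r}=\vg_{n-r}-\vc P_{r+1}$.

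With $\vh_1=\vg_1$, the rows $\vh_1,\ldots,\vh_n$ form $UF$ for a unit lower triangular $U$. If $1\le\w\le n-r$, then $\vh_1,\ldots,\vh_\w$ are combinations of the rows of $P_r$, so every leak of the pair in the statement is a leak of $(P_r,R_r)$. If $\w=0$, there are no leaks.
\end{IEEEproof}

Take $Q=U^{-1}$ and $\w=n-r$. Then~\eqref{eq-inter} holds for every $0\le r\le n$ and every $A\in\mA_r$, which is~\cite[Theorem~11]{part2}. If $\mC_n$ is decodable, Lemma~\ref{lem-leak} shows that $U\cdot\mC_n$ is an SLNC for all the pairs $(n-r,r)$.

The matrix $U$ is found by $n-1$ calls of Algorithm~\ref{algo}, each of which returns one row $(-\vc\ \ 1\ \ 0\ \cdots\ 0)$. The cost is $\mO\big(n^3\sum_{r=1}^{n-1}|\mA_r|\big)$, whereas the bound in~\cite{part2} has the further term $n\sum_{r=1}^{n-1}|\mA_r|^2$.

\begin{eg}
Consider the $3$-dimensional code over $\mathbb F_5$ in~\cite[Examples~1 and~2]{part2}. The sets in $\mA_1$ are the single edges $e_1,e_2,e_3,e_4,e_9$, and $\mA_2$ consists of all pairs of these except $\{e_2,e_9\}$ and $\{e_3,e_9\}$. On these five edges, the rows of $F$ are
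\begin{align*}
\vg_1=(0,1,1,0,0),\qquad\vg_2=(1,0,0,1,0),\qquad\vg_3=(1,1,2,2,1).
\end{align*}
The first step requires $c_1,c_2\notin\{1,2\}$, so we may take $\vh_3=\vg_3$. In the second step, the sets $\{e_1,e_2\}$, $\{e_1,e_3\}$, $\{e_2,e_3\}$, $\{e_2,e_4\}$ and $\{e_3,e_4\}$ carry leaks, and they exclude the values $4$, $3$, $0$, $2$ and $4$ of $c_1$. Although $|\mL|=q$ here, the value $c_1=1$ remains, and $\vh_2=\vg_2-\vg_1$. The resulting $U$ is the inverse of the matrix in~\cite[Example~2]{part2}.
\end{eg}

\section{Secure Network Coding for All Rates and Security Levels}\label{sec-all}

The matrix of Theorem~\ref{thm-dim} already covers the pairs below the line $\w+r=n$, so the final result needs no further construction.

\begin{thm}\label{thm-all}
If $q>\max\{|T|,~|\mA_r|,~1\le r\le C_{\min}-1\}$, then there is a local-encoding-preserving family over $\Fq$ that contains an SLNC of rate $\w$ and security level $r$ for every pair of nonnegative integers with $\w+r\le C_{\min}$. All its members are obtained from one $C_{\min}$-dimensional code by using the input $(M\ \ 0\ \cdots\ 0\ \ K)$.
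\end{thm}
\begin{IEEEproof}
Apply Theorem~\ref{thm-dim} to the code of Proposition~\ref{prop-multicast}. The stated input selects the first $\w$ and the last $r$ rows of $UF$. The corresponding rows of $U$ are independent, so they define a decodable code of dimension $\w+r$ with the original local encoding kernels at the intermediate nodes. It has security level $r$ by Theorem~\ref{thm-dim} and Lemma~\ref{lem-leak}.
\end{IEEEproof}

Besides the original code, the source stores only the $\binom{C_{\min}}{2}$ entries of $U$ below the diagonal.

\section{Conclusion}\label{sec-con}

We have derived the fixed-rate, fixed-dimension and all-pairs results of Guang, Yeung and Fu from a single step: at level $r$, each set of $r+1$ edges carries at most one leak up to a scalar, and a new key row can be adjusted to remove all of these leaks. The field sizes are those of~\cite{part2}. One triangular matrix serves all rates and security levels, and it is computed in time linear in the number of primary edge subsets.

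\end{document}
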